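\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[authoryear,square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\title{A Short Proof of the Optimal Distortion/Query Tradeoff\\ for Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \emph{distortion} of stable matching algorithms that know the agents' rankings and learn their values through queries. \citet{FK26} proved that, with $n$ agents on each side, the optimal number of queries per agent for deterministic distortion $1+\eps$ is $\Theta(\log(1+n\eps)/\eps)$. We give a short proof of this theorem with the same constants, the same range of parameters, and a polynomial-time algorithm.

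For the lower bound, the pigeonhole principle gives two inputs that the algorithm cannot tell apart, and exchanging one agent's values between them makes it fail. The proof uses neither rotations nor an adaptive adversary. For the upper bound, we sample each ranking at a regular spacing and then halve the gaps across which the value drops steeply. The query count is the number of rounds times the cost of one round.
\end{abstract}

\section{Introduction}

An algorithm that sees only part of the agents' preferences may select an outcome of low social welfare. The \emph{distortion} \citep{PR06} is the worst-case factor lost in this way. \citet{ABFV21} proposed supplementing the agents' rankings with a few \emph{value queries}, each of which reveals one agent's value for one alternative.

\citet{FK26} brought this model to the \emph{stable matching problem} of \citet{GS62}. Here the rankings determine which matchings are stable, and the values determine which stable matching is best. Their main theorem answers the following question.

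\begin{question}
How many value queries per agent does it take to find a stable matching whose welfare is within a factor $1+\eps$ of that of the best stable matching?
\end{question}

\subsection{Our Contributions}

We give a simpler proof of both directions of their answer.\footnote{We refer throughout to the revised version of \citep{FK26}, in which the two directions are Theorems~4.4 and~4.6. The lower bound cannot be extended to $\eps\ge1$, because one query per agent suffices for distortion $2$ (their Theorem~4.1).}

\begin{inftheorem}[\citealp{FK26}]
Let $n\ge2$ and $\eps\in(0,1)$. Every deterministic stable matching algorithm with distortion at most $1+\eps$ needs at least $\frac{1}{4\eps}\log_2(1+n\eps)$ queries per agent. A polynomial-time algorithm attains this distortion with at most $\min\{n,\frac{4}{\eps}\log_2(1+n\eps)\}$ queries per agent.
\end{inftheorem}

\noindent The formal statements are Theorems~\ref{thm:lower} and~\ref{thm:upper}. We prove the lower bound from the definitions. The upper bound uses two classical results, which the original proof also uses: the existence of a best stable matching for each side, and an efficient algorithm for the best stable matching when all values are known.

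\subsection{Our Techniques}

\paragraph{The lower bound.} We keep the hard instances of \citet{FK26}. The rankings are cyclic, only one man and one woman have non-zero values, and their lists are divided into blocks with two possible values each. The original analysis first finds the stable matchings by computing the rotation poset of \citet{IL86}. It then builds an adversary, who maintains coupled regions of unknown values for the two agents, halves them block by block, and finally completes the values according to the algorithm's output.

We replace both steps. The stable matchings are found by looking at the worst-off man. In place of the adversary, we consider only the inputs on which all stable matchings have the same welfare. Each query to one of the two agents has two possible answers, so an algorithm with few queries behaves identically on two such inputs. Combining the man of one with the woman of the other gives two new inputs, on which the algorithm still behaves identically. These two inputs order the stable matchings by welfare in opposite ways, so the output is suboptimal on one of them.

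\paragraph{The upper bound.} As in \citep{FK26}, we estimate each agent's values from below, with an additive error proportional to its value for its best stable partner, and we optimize the estimates. The original algorithm enumerates all stable pairs \citep{Gus87} and sorts each agent's stable partners into threshold buckets by recursive bisection. Its welfare analysis treats two classes of agents separately, and its query analysis evaluates a sum over recursion depths through a series of logarithmic estimates.

We keep the bisection, and the observation that few intervals need splitting at each level, but we start from a grid of spacing about $n\eps$. Every round then costs at most $2/\eps$ queries, and the stated constant follows from $4x\le(1+x)^2$. Each value is estimated by the next known value down the list. This needs no buckets and no enumeration of stable pairs, and one error bound covers all agents.

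\subsection{Further Related Work and Discussion}

The proof in \citep{FK26} is the only earlier proof of the theorem that we know of. The general methods that we add to it are classical. Our lower bound is a \emph{fooling set} argument from communication complexity \citep{KN97}, and the use of two agents with complementary values follows the lower bounds of \citet{NS06} for allocation problems. Moving through a sorted list in long steps before bisecting is the idea of the merging algorithm of \citet{HL72}. For adaptive bisection of monotone functions, see \citet{Nov92} and \citet{GGM23}. The cyclic profile is also classical; its case $n=3$ is Example~1 of \citet{GS62}.

Maximizing the welfare of estimated values goes back, in the distortion literature, to \citet{ABFV21,ABFV22}. Recently, \citet{AFV26} showed that logarithmically many queries per agent are necessary and sufficient for constant distortion in one-sided matching and in voting, where there is no stability constraint.

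\section{Preliminaries}

There is a set $M$ of $n$ men and a set $W$ of $n$ women. Each agent $a$ has a strict ranking $\succ_a$ of the other side and a non-negative valuation $v_a$ that is \emph{consistent} with it: $x\succ_a y$ implies $v_a(x)\ge v_a(y)$. The rankings form the \emph{preference profile} $\succ$, and the valuations form the \emph{valuation profile} $\bv$. A matching $\mu$ pairs every agent $a$ with a partner $\mu(a)$ on the other side. Its \emph{social welfare} is $\SW(\mu\mid\bv)=\sum_{a\in M\cup W}v_a(\mu(a))$.

\begin{definition}[Stable Matching]
A man and a woman \emph{block} $\mu$ if each ranks the other above his or her partner in $\mu$. A matching that no pair blocks is \emph{stable}.
\end{definition}

\noindent We use the next two results only for the upper bound, and the second only for the running time.

\begin{theorem}[\citealp{GS62}]\label{thm:gs}
Given $\succ$, one can compute in polynomial time stable matchings $\mu_M^*$ and $\mu_W^*$ with the following property. No man has a higher-ranked partner in any stable matching than in $\mu_M^*$, and no woman has a higher-ranked partner in any stable matching than in $\mu_W^*$.
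\end{theorem}

\begin{theorem}[\citealp{ILG87}; see also \citealp{GI89}, Section 3.6]\label{thm:ilg}
Given $\succ$ and a consistent valuation profile, one can compute in polynomial time a stable matching whose social welfare is maximum among stable matchings.
\end{theorem}

\noindent The \emph{best stable partner} of $a$ is $\mu_M^*(a)$ if $a$ is a man, and $\mu_W^*(a)$ if $a$ is a woman.

\subsection{Stable Matching Algorithms and Distortion}

A deterministic \emph{stable matching algorithm} $\cA$ receives $\succ$, asks a sequence of queries, and outputs a stable matching. A query to agent $a$ names an agent $x$ of the other side and is answered by $v_a(x)$. Each query may depend on all earlier answers. For a given $n$, the \emph{distortion} of $\cA$ is
\[
\mathrm{dist}(\cA)=\sup_{(\succ,\bv)}\ \frac{\max_{\nu\text{ stable}}\SW(\nu\mid\bv)}{\SW(\cA(\succ,\bv)\mid\bv)},
\]
where the supremum is over consistent pairs and $\cA(\succ,\bv)$ is the output when queries are answered according to $\bv$. We read $0/0$ as $1$, and $c/0$ as $\infty$ for $c>0$.

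\section{Optimal Distortion/Query Complexity Tradeoffs}

\subsection{The Lower Bound}

\paragraph{The Cyclic Shift Profile.} All the inputs in this subsection have the following rankings.

\begin{definition}[Cyclic Shift Profile]
Index the men $m_i$ and the women $w_i$ by the integers modulo $n$. For $k\in\{0,\dots,n-1\}$, give every pair $(m_i,w_{i+k})$ the \emph{label} $k$, so that each agent belongs to exactly one pair of each label. Men prefer smaller labels and women prefer larger labels. Let $\mu_k$ be the matching formed by the pairs of label $k$.
\end{definition}

\begin{lemma}\label{lem:cyclic}
The stable matchings of the cyclic shift profile are exactly $\mu_0,\dots,\mu_{n-1}$.
\end{lemma}

\begin{proof}
A pair blocking $\mu_k$ would have a label both smaller and larger than $k$, so $\mu_k$ is stable.

Conversely, let $\mu$ be stable and let $k$ be its largest label. If $k=0$, then $\mu=\mu_0$. Otherwise, take a pair $(m_i,w_{i+k})\in\mu$. Man $m_i$ prefers $w_{i+k-1}$, with whom he has label $k-1$. Since they do not block $\mu$, her label in $\mu$ exceeds $k-1$, and so it equals $k$. Thus $(m_{i-1},w_{i-1+k})\in\mu$. Repeating this step around the cycle gives $\mu=\mu_k$.
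\end{proof}

\paragraph{Staircase Valuation Profiles.} Fix an integer $b$ with $1\le b\le n$. Split the labels, in increasing order, into intervals $B_1,\dots,B_b$ of size at least $\lfloor n/b\rfloor$ each.

\begin{definition}[Staircase]
A \emph{staircase} is a non-decreasing function $f$ on the labels with $f(k)\in\{j-1,j\}$ for every $j$ and every $k\in B_j$.
\end{definition}

\noindent A staircase is specified by choosing, independently for each $j$, how many labels of $B_j$ get the higher value. Hence there are $\prod_j(1+|B_j|)\ge(1+\lfloor n/b\rfloor)^b$ staircases.

For staircases $f$ and $g$, define the valuation profile $\bv^{f,g}$ as follows. Man $m_0$ has value $b-f(k)$ for his partner of label $k$, woman $w_0$ has value $g(k)$ for her partner of label $k$, and all other values are $0$. These values are non-negative and consistent with the cyclic shift profile, and
\begin{equation}\label{eq:welfare}
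\SW(\mu_k\mid\bv^{f,g})=b+g(k)-f(k)\in\{b-1,\,b,\,b+1\}.
\end{equation}

\begin{lemma}\label{lem:fooling}
Let $n\ge2$ and $1\le b\le n$. If a deterministic stable matching algorithm $\cA$ asks at most $q$ queries per agent and $\mathrm{dist}(\cA)<1+1/b$, then $4^q\ge(1+\lfloor n/b\rfloor)^b$.
\end{lemma}

\begin{proof}
The \emph{run} of a staircase $f$ is the sequence of queries and answers of $\cA$ on $\bv^{f,f}$. As $f$ varies, a given query to $m_0$ or $w_0$ has two possible answers, and any other query has one. At most $2q$ queries go to $m_0$ and $w_0$, so there are at most $4^q$ runs. Suppose that the claimed inequality fails. Then two distinct staircases $f$ and $g$ have the same run, and they agree at every label at which this run queries $m_0$ or $w_0$.

We may assume that $g-f$ is not constant. If the run queries $m_0$ or $w_0$, this holds because $g-f$ vanishes somewhere but not everywhere. Otherwise all staircases have this run, and we may take $f$ to be the lowest staircase and $g$ to be $f$ raised by one at the last label (recall that $n\ge2$).

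Each query of the run has the same answer on $\bv^{f,g}$ and on $\bv^{g,f}$ as on $\bv^{f,f}$. So $\cA$ follows this run on both profiles and outputs the same matching, which is some $\mu_k$ by Lemma~\ref{lem:cyclic}. By \eqref{eq:welfare}, this matching is optimal on $\bv^{f,g}$ only if $k$ maximizes $g-f$, and optimal on $\bv^{g,f}$ only if $k$ minimizes $g-f$. As $g-f$ is not constant, $\mu_k$ is suboptimal on one of the two. There, all stable matchings have welfare in $\{b-1,b,b+1\}$, so $\mathrm{dist}(\cA)\ge(b+1)/b$, a contradiction.
\end{proof}

\noindent It remains to choose $b$, which we do as in \citep{FK26}.

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $\eps\in(0,1)$. If a deterministic stable matching algorithm $\cA$ asks fewer than $\frac{1}{4\eps}\log_2(1+n\eps)$ adaptive queries per agent, then $\mathrm{dist}(\cA)>1+\eps$.
\end{theorem}

\begin{proof}
Suppose that $\mathrm{dist}(\cA)\le1+\eps$ and that $\cA$ asks at most $q$ queries per agent. Let $b=\min\{n,\lceil1/\eps\rceil-1\}$ and $L=\lfloor n/b\rfloor\ge1$. Since $1\le b<1/\eps$, Lemma~\ref{lem:fooling} applies and gives $2^{4q\eps}\ge(1+L)^{2b\eps}$. So it suffices to show that $(1+L)^{2b\eps}\ge1+n\eps$.

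If $b=n$, the left side is $4^{n\eps}\ge e^{n\eps}\ge1+n\eps$. Otherwise $2b\ge b+1\ge1/\eps$ and $2bL\ge b(L+1)>n$, so Bernoulli's inequality gives $(1+L)^{2b\eps}\ge1+2b\eps L\ge1+n\eps$.
\end{proof}

\begin{remark}
With $b=1$, Lemma~\ref{lem:fooling} shows that any distortion below $2$ requires $\frac12\log_2(n+1)$ queries per agent. This recovers the other adaptive lower bound of \citet[Theorem~4.3]{FK26}.
\end{remark}

\begin{remark}
Ties between values play no role. To remove them, add $\eta(n-r)$ to every agent's value for its $r$-th choice, where $\eta>0$. This shifts each answer by a known amount and adds the same amount $c=\eta n(n-1)$ to the welfare of every $\mu_k$. The ratio in the proof of Lemma~\ref{lem:fooling} becomes $1+1/(b+c)$, which still exceeds $1+\eps$ for small $\eta$.
\end{remark}

\subsection{The Upper Bound}

\paragraph{Estimating a Sorted List.} Consider an unknown list $u_0\ge\dots\ge u_{s-1}\ge0$ with $1\le s\le n$, where reading an entry costs one query. Extend it by $u_i=0$ for $i\ge s$; reading these entries is free. At any time, a \emph{gap} is a pair $i<j$ of positions that have been read, with no read position between them. Its \emph{length} is $j-i$, and it is \emph{steep} if $u_i-u_j>\frac{\eps}{2}u_0$.

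\begin{algorithm}[ht]
\caption{\textsc{Sample-and-Halve}}\label{alg:halve}
\DontPrintSemicolon
Let $h\ge0$ be the least integer with $2^h\ge n\eps$.\;
Round $0$: read the positions $t\cdot2^h$ for $t=0,1,\dots,\lceil s/2^h\rceil$.\;
Rounds $1,\dots,h$: read the midpoint of every gap that is steep at the start of the round.\;
For each $i<s$, return $\tilde u_i=u_j$, where $j$ is the first read position with $j\ge i$.\;
\end{algorithm}

\begin{lemma}\label{lem:halve}
For $\eps\in(0,1]$, \textsc{Sample-and-Halve} uses at most $\min\{n,\frac4\eps\log_2(1+n\eps)\}$ queries. Its output is non-negative and non-increasing, with $\tilde u_0=u_0$ and
\[
\tilde u_i\le u_i\le\tilde u_i+\tfrac{\eps}{2}u_0\qquad\text{for all }i<s.
\]
\end{lemma}

\begin{proof}
Each round halves the steep gaps and leaves the others unchanged, so after round $r$ every steep gap has length $2^{h-r}$. In particular, all midpoints are integers, and at the end every unread position $i<s$ lies inside a gap that is not steep. The right end of this gap supplies $\tilde u_i$, while $\tilde u_i=u_i$ at read positions. The claims about the output now follow from the monotonicity of $u$.

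No position is read twice, so there are at most $n$ queries. If $n\eps\le1$, this suffices, since then $n\eps\le\log_2(1+n\eps)$ by concavity. So let $n\eps>1$, in which case $2^h<2n\eps$. Round $0$ costs $\lceil s/2^h\rceil\le\lceil1/\eps\rceil\le2/\eps$ queries. Each later round also costs at most $2/\eps$ queries, because the drops $u_i-u_j$ across the gaps sum to $u_0$, and each steep gap takes more than $\frac\eps2u_0$ of this sum. The total is at most
\[
\frac2\eps\,(h+1)\le\frac2\eps\log_2(4n\eps)\le\frac2\eps\log_2\bigl((1+n\eps)^2\bigr)=\frac4\eps\log_2(1+n\eps).\qedhere
\]
\end{proof}

\paragraph{From Lists to Matchings.} We apply the procedure to each ranking, starting at the agent's best stable partner.

\begin{algorithm}[ht]
\caption{\textsc{Stable-Sample-and-Halve}}\label{alg:stable}
\DontPrintSemicolon
Compute $\mu_M^*$ and $\mu_W^*$.\;
\ForEach{agent $a$}{
Let $x_0\succ_a\dots\succ_a x_{s-1}$ be the part of $a$'s ranking from its best stable partner onwards.\;
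Run \textsc{Sample-and-Halve} on the list $u_i=v_a(x_i)$.\;
Set $\tilde v_a(x_i)=\tilde u_i$ for $i<s$, and $\tilde v_a(x)=\tilde u_0$ for $x\succ_a x_0$.\;
}
Return a stable matching $\mu$ that maximizes $\SW(\mu\mid\tilde{\bv})$.\;
\end{algorithm}

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1]$, \textsc{Stable-Sample-and-Halve} runs in polynomial time, asks at most $\min\{n,\frac4\eps\log_2(1+n\eps)\}$ queries per agent, and has distortion at most $1+\eps$.
\end{theorem}

\begin{proof}
The query bound is Lemma~\ref{lem:halve}. Since $\tilde{\bv}$ is consistent with $\succ$, the running time follows from Theorems~\ref{thm:gs} and~\ref{thm:ilg}.

Let $V$ be the sum, over all agents, of their values for their best stable partners. These values are estimated exactly, the men obtain theirs in $\mu_M^*$, and the women obtain theirs in $\mu_W^*$. Hence
\[
V\le\SW(\mu_M^*\mid\tilde{\bv})+\SW(\mu_W^*\mid\tilde{\bv})\le2\,\SW(\mu\mid\tilde{\bv}).
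\]
In a stable matching, every agent's partner is on its list $x_0,\dots,x_{s-1}$, so the bounds of Lemma~\ref{lem:halve} apply to that partner. Summing them over the agents, we obtain for every stable matching $\nu$
\[
\SW(\nu\mid\bv)\le\SW(\nu\mid\tilde{\bv})+\tfrac\eps2V\le(1+\eps)\,\SW(\mu\mid\tilde{\bv})\le(1+\eps)\,\SW(\mu\mid\bv).\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

The tight tradeoff of \citet{FK26} follows from counting staircases in one direction and counting steep gaps in the other. We close with two questions that these arguments leave open.

\paragraph{The Leading Constant.} The constants in Theorems~\ref{thm:lower} and~\ref{thm:upper} differ by a factor of $16$. What is the right constant when $\eps$ is small and $n\eps$ is large?

\paragraph{Rounds of Adaptivity.} Our algorithm can ask its queries in $h+1=O(1+\log(1+n\eps))$ parallel rounds. With a single round, even a distortion below $2$ requires $\Omega(n)$ queries per agent \citep[Theorem~4.2]{FK26}. How many queries are needed with a given number of rounds between these two?

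\end{document}
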